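# A pigeonhole proof that dependent groups have a minimal bounded index subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that a type definable group in a dependent theory $T$ has a smallest type definable subgroup of bounded index. The proof uses neither indiscernibles nor partition theorems. It shows that $|T|$ formulas define this subgroup inside the group, and that the index is at most $2^{|T|}$.

## §0 Introduction

Let $T$ be a complete first order theory, with $|T|\ge\aleph_0$ its number of formulas. Let $\mathfrak C$ be a monster model, that is, a $\bar\kappa$-saturated and strongly $\bar\kappa$-homogeneous model, where $\bar\kappa>2^{|T|}$. A type is a set of fewer than $\bar\kappa$ formulas with parameters. Recall that $T$ is *dependent* if every formula $\varphi(x,\bar y)$ has a number $n=n(\varphi)\geq 1$ for which there are no $\bar b_k$ $(k<n)$ and $d_w$ $(w\subseteq n)$ satisfying
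$$\mathfrak C\models\varphi[d_w,\bar b_k]\iff k\notin w .$$

Let $G=p(\mathfrak C)$ be a type definable group. By a *bounded subgroup* we mean a type definable subgroup of index $<\bar\kappa$. Shelah [Sh:876, Lemma 1.1] proved that, for dependent $T$, the intersection $G^{00}$ of all bounded subgroups is itself bounded. He also showed that $|T|^{\aleph_0}$ formulas define it inside $G$, and that its index is at most $2^{|T|^{\aleph_0}}$, however many parameters $p$ has. We prove every clause of his lemma, with $|T|$ in place of $|T|^{\aleph_0}$. In §2 we check that these bounds are optimal.

The underlying idea is due to Baldwin and Saxl [BaSx76]. If $c_\ell$ belongs to the $k$-th subgroup exactly when $\ell\ne k$, then products of the $c_\ell$ witness independence. A descending chain supplies these memberships only for $\ell>k$, and the work lies in obtaining them for $\ell<k$.

To do this, [Sh:876] reduces to subgroups defined by countable types, makes the definitions uniform, extracts an indiscernible sequence, and stretches it beyond the index. The proof that has become standard is in [HPP08, §6] and [Si15, Theorem 8.4]; see [SM26, §2] for a recent detailed account. It extracts an indiscernible sequence of distinct bounded subgroups, and stretches it to show that no member includes the intersection of the others. It then applies a type definable Baldwin–Saxl lemma, as in [KpSh13, §3]. That argument bounds the index only in terms of $|T|+|\mathrm{Dom}(p)|$.

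Here the reduction, the extraction and the stretching are replaced by $n(\varphi)$ applications of the pigeonhole principle to the original sequence, made from right to left (see $\circledast_6$). Existence, the bounds and the chain condition all follow from this one argument.

I have not seen this step elsewhere. The other ingredients are borrowed:

- The initial sequence, the use of quotients of two of its terms, and the proof of part (2) come from [Sh:876].
- The condition $a\notin X^3$ is a familiar form of the double coset argument of that paper; compare [SM26, §2].
- The compactness facts $\circledast_1,\circledast_2$ and the finite covering used for clause $(\beta)$ are standard; see the treatment of thick sets in [Gi11, §3].

No outside result other than compactness is used in §1.

## §1

**1.1 Theorem.** *Let $T$ be dependent, and assume $\circledast$ below.*

1) *We have:*

- $(\alpha)$ *$q(\mathfrak C)$ is a subgroup of $G$;*
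- $(\beta)$ *$(G:q(\mathfrak C))\le 2^{|T|}$;*
- $(\gamma)$ *$q$ is equivalent to $p\cup q'$ for some $q'\subseteq q$ with $|q'|\le|T|$.*

2) *$q$ is equivalent to some $q''\subseteq q$ with parameters in $\mathrm{Dom}(p)$. In particular $|q''|\le|T|+|\mathrm{Dom}(p)|$.*

3) *If $\mathrm{cf}(\delta)>|T|$ and $r_i\in\mathbf R$ for $i<\delta$, then $\bigcap_{i<\alpha}H_{r_i}=\bigcap_{i<\delta}H_{r_i}$ for some $\alpha<\delta$. This applies to $\delta=|T|^+$ and to $\delta=(|T|^{\aleph_0})^+$.*

*Here $\circledast$ says:*

- (a) *$p(x)$ is a type with parameter set $\mathrm{Dom}(p)$, and $G=p(\mathfrak C)$ is a group whose product and inverse are given by functions definable over $\mathrm{Dom}(p)$;*
- (b) *$\mathbf R$ is the set of types $r(x)$ for which $H_r:=(p\cup r)(\mathfrak C)$ is a bounded subgroup of $G$;*
- (c) *$q$ is the set of formulas $p\cup\bigcup\mathbf R$.*

*Proof.* Call $X$ a *neighbourhood* of a subgroup $H$ if $H\subseteq X=X^{-1}$ and $X=G\cap\varphi(\mathfrak C,\bar b)$ for some formula $\varphi(x,\bar b)$. Write $X^m$ for the set of products of $m$ elements of $X$. These sets increase with $m$, since $e_G\in X$. An empty intersection is $G$, and an empty product is $e_G$.

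We start with two consequences of compactness.

$\circledast_1$ If $\theta(x)$ holds on a type definable subgroup $H$ and $m\geq1$, then $\theta(x)$ holds on $Y^m$ for some neighbourhood $Y$ of $H$.

[Why? Let $H=r(\mathfrak C)$, with $r$ closed under conjunction. Then $r(x_1)\cup\dots\cup r(x_m)\vdash\theta(x_1\cdots x_m)$. So for some $\psi\in r$ we have $\psi(x_1)\wedge\dots\wedge\psi(x_m)\vdash\theta(x_1\cdots x_m)$. Take $Y=\{g\in G:\ \models\psi(g)\wedge\psi(g^{-1})\}$.]

$\circledast_2$ (Pigeonhole.) If $Y$ is a neighbourhood of a bounded subgroup $H$, and $g_i\in G$ for $i<\omega$, then $g_ig_j^{-1}\in Y$ for some $i<j$.

[Why? Otherwise saturation gives $h_i\in G$ $(i<\bar\kappa)$ with $h_ih_j^{-1}\notin Y$ whenever $i<j$. These lie in $\bar\kappa$ different right cosets of $H$.]

The theorem will follow from the next statement.

$\circledast_3$ **Let $\mathcal H$ be any family of bounded subgroups, and let $K=\bigcap\mathcal H$. Then $K$ is the intersection of at most $|T|$ sets, each a neighbourhood of a member of $\mathcal H$.**

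To prove it, choose for each $a\in G\setminus K$ some $H_a\in\mathcal H$ with $a\notin H_a$. Apply $\circledast_1$ twice, starting from the formula $x\neq a$. This gives neighbourhoods $X_a=G\cap\varphi_a(\mathfrak C,\bar b_a)$ and $Y_a$ of $H_a$ such that

$\circledast_4$ $\quad a\notin X_a^3\quad$ and $\quad Y_a^{2n(\varphi_a)}\subseteq X_a$.

Every $Y_a$ includes $K$. So if $\circledast_3$ fails, we can choose
$$a_\alpha\in\Big(\bigcap_{\beta<\alpha}Y_{a_\beta}\Big)\setminus K$$
by induction on $\alpha<|T|^+$. There are only $|T|$ formulas, so after passing to a subsequence of length $|T|^+$, all the $\varphi_{a_\alpha}$ are one formula $\varphi$. Put $n=n(\varphi)$, and write $H_\alpha,X_\alpha,Y_\alpha,\bar b_\alpha$ for the objects attached to $a_\alpha$. Thus

$\circledast_5$ $\quad a_\beta\in Y_\alpha$ whenever $\alpha<\beta$.

Only the first $n$ blocks $I_k=\{\omega\cdot k+i:i<\omega\}$, $k<n$, will be used.

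$\circledast_6$ There are $\alpha_k<\beta_k$ in $I_k$, for $k<n$, such that
$$c_k:=a_{\alpha_k}a_{\beta_k}^{-1}\ \in\bigcap_{k<\ell<n}Y_{\alpha_\ell}.$$

[Why? Choose the pairs in the order $k=n-1,\dots,0$. At stage $k$ the displayed intersection is already determined, and it is a neighbourhood of the bounded subgroup $\bigcap_{k<\ell<n}H_{\alpha_\ell}$. Apply $\circledast_2$ to $\langle a_\alpha:\alpha\in I_k\rangle$.]

For $w\subseteq n$, let $d_w$ be the product of the $c_\ell$ $(\ell\in w)$ in increasing order of $\ell$.

$\circledast_7$ For $k<n$ and $w\subseteq n$, we have $d_w\in X_{\alpha_k}$ if and only if $k\notin w$.

[Why? Put $X=X_{\alpha_k}$ and $Y=Y_{\alpha_k}$. Every $c_\ell$ with $\ell\ne k$ lies in $Y^2$: use $\circledast_6$ if $\ell<k$, and $\circledast_5$ if $\ell>k$. So if $k\notin w$, then $d_w\in Y^{2n}\subseteq X$.

Suppose $k\in w$. Since $a_{\beta_k}^{-1}\in Y$ by $\circledast_5$, we can write $d_w=u\,a_{\alpha_k}v$ with $u,v\in Y^{2n}\subseteq X$. Then $d_w\in X$ would give $a_{\alpha_k}=u^{-1}d_wv^{-1}\in X^3$, contrary to $\circledast_4$.]

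Hence $\mathfrak C\models\varphi[d_w,\bar b_{\alpha_k}]$ exactly when $k\notin w$. This contradicts $n=n(\varphi)$ and proves $\circledast_3$.

We now deduce the three parts.

1) The set $K=q(\mathfrak C)$ is the intersection of all bounded subgroups, which gives $(\alpha)$.

By $\circledast_3$ we can write $K=\bigcap_{i<|T|}U_i$, where $U_i=G\cap\theta_i(\mathfrak C)$ is a neighbourhood of $H_{r_i}$ and $r_i\in\mathbf R$. Since $r_i\cup\{\theta_i\}\in\mathbf R$, we have $\theta_i\in q$. So $q'=\{\theta_i:i<|T|\}$ gives $(\gamma)$.

For $(\beta)$, use $\circledast_1$ to choose a neighbourhood $Z_i$ of $H_{r_i}$ with $Z_i^2\subseteq U_i$. There is a finite $F_i\subseteq G$ with $G=Z_iF_i$. Indeed, otherwise we could choose $g_m\in G\setminus\bigcup_{j<m}Z_ig_j$ for all $m<\omega$, contrary to $\circledast_2$. Assign to each $g\in G$ a sequence $\langle f_i:i<|T|\rangle\in\prod_iF_i$ with $g\in Z_if_i$ for all $i$. If $g$ and $h$ receive the same sequence, then $gh^{-1}\in\bigcap_iZ_i^2\subseteq K$. Therefore
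$$(G:K)\le\prod_{i<|T|}|F_i|\le2^{|T|}.$$

2) Let $A=\mathrm{Dom}(p)$, and let $q''$ consist of the formulas over $A$ that hold on $K=q(\mathfrak C)$. For $\theta\in q''$, part (1) gives $q'\cup\{\theta\}\in\mathbf R$. So $q''\subseteq q$.

Suppose $c$ realizes $q''$. Each formula of $\mathrm{tp}(c/A)$ is satisfied in $K$, as otherwise its negation would belong to $q''$. By $(\gamma)$ and saturation, some $c'\in K$ realizes $\mathrm{tp}(c/A)$. Take an automorphism over $A$ sending $c'$ to $c$. It permutes the bounded subgroups of $G$, so it preserves $K$. Hence $c\in K$.

3) Apply $\circledast_3$ to $\mathcal H=\{H_{r_i}:i<\delta\}$. It gives at most $|T|$ sets with intersection $\bigcap\mathcal H$, each including some $H_{r_i}$. Since $\mathrm{cf}(\delta)>|T|$, these indices $i$ can all be taken below one $\alpha<\delta$. Then $\bigcap_{i<\alpha}H_{r_i}\subseteq\bigcap\mathcal H$, and the reverse inclusion is trivial. $\square_{1.1}$

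## §2

The following example shows that the cardinals in 1.1 cannot be lowered.

**2.1 Claim.** *For every infinite cardinal $\lambda$ there are a dependent theory $T$ with $|T|=\lambda$ and a definable group $G$ such that:*

- $(\alpha)$ *$(G:G^{00})=2^\lambda$;*
- $(\beta)$ *no set of fewer than $\lambda$ formulas defines $G^{00}$;*
- $(\gamma)$ *$G$ has a strictly decreasing sequence of bounded subgroups of length $\lambda$.*

*Proof.* Regard the full product $M=(\mathbb F_2)^\lambda$ as a module over $\mathbb F_2[t_i:i<\lambda]$, where $t_i$ acts as the projection onto the $i$-th coordinate. Let $T=\mathrm{Th}(M)$, with $M\prec\mathfrak C$, and let $G=(\mathfrak C,+)$. Every complete theory of modules is stable [Pr88, Chapter 3], so $T$ is dependent.

Each $P_i=\ker t_i$ is a definable subgroup of index $2$, and the unit vector $e_j\in M$ lies in $P_i$ exactly when $j\ne i$. So the groups $\bigcap_{i<\alpha}P_i$ $(\alpha<\lambda)$ give $(\gamma)$.

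The $2^\lambda$ elements of $M$ are distinct modulo $\bigcap_{i<\lambda}P_i$, which includes $G^{00}$. Together with 1.1, this gives $(\alpha)$.

Suppose that fewer than $\lambda$ formulas define $G^{00}$. By compactness, each $P_i$ includes the set defined by some finite conjunction of them. There are fewer than $\lambda$ such sets, so one of them, say $D$, is included in $P_i$ for infinitely many $i$. For any two distinct such indices $i,j$ we have $e_i-e_j\notin D$. But $G$ has exponent $2$, so $D$ is a neighbourhood of $G^{00}$. This contradicts $\circledast_2$ and proves $(\beta)$. $\square_{2.1}$

## References

[BaSx76] John T. Baldwin and Jan Saxl. Logical stability in group theory. *J. Austral. Math. Soc. Ser. A*, **21**:267–276, 1976.

[Gi11] Jakub Gismatullin. Model theoretic connected components of groups. *Israel J. Math.*, **184**:251–274, 2011. arXiv:0707.0137.

[HPP08] Ehud Hrushovski, Ya'acov Peterzil, and Anand Pillay. Groups, measures, and the NIP. *J. Amer. Math. Soc.*, **21**:563–596, 2008. arXiv:math/0607442.

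[KpSh13] Itay Kaplan and Saharon Shelah. Chain conditions in dependent groups. *Ann. Pure Appl. Logic*, **164**:1322–1337, 2013. arXiv:1112.0807.

[Pr88] Mike Prest. *Model Theory and Modules*. London Math. Soc. Lecture Note Series 130. Cambridge University Press, 1988.

[Sh:876] Saharon Shelah. Minimal bounded index subgroup for dependent theories. *Proc. Amer. Math. Soc.*, **136**:1087–1091, 2008. arXiv:math/0603652.

[Si15] Pierre Simon. *A Guide to NIP Theories*. Lecture Notes in Logic 44. Cambridge University Press, 2015. arXiv:1208.3944.

[SM26] Paulo Andrés Soto Moreno. On some NIP fragments of fields. Preprint, 2026. arXiv:2602.03261.
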